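\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bin}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{\textit{#1:}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A short construction of minimal $\Z^3$-SFT simulating
minimal effective dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
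We give a short and self-contained proof of a theorem of S.~Gangloff and
M.~Sablik: every minimal effective dynamical system on a closed subset of
$\A^{\N}$ is simulated by a minimal $\Z^3$-SFT. Our subshift is a
fixed-point tiling which is never rescaled in the direction of time. Its
minimality comes from a single operation, an identification of colors, in
which the orbit of the simulated system stands in for the counters of the
original proof.
\end{abstract}

\section{Introduction}

\subsection{Simulation by multidimensional SFT}

In dimension at least two, the local rules of a subshift of finite type
(SFT) can force each configuration to contain arbitrarily long
computations. M.~Hochman~\cite{Hochman} used this to show that every
effective dynamical system on a Cantor set is a factor of a one-dimensional
sub-action of a $\Z^3$-SFT. When the system is itself a subshift, two
dimensions suffice, by results of N.~Aubrun and M.~Sablik~\cite{AS} and of
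B.~Durand, A.~Romashchenko and A.~Shen~\cite{DRS}.

\subsection{The minimality constraint}

In these constructions the computations take place in zones of increasing
size. By compactness some configurations contain an infinite zone, which
may carry patterns that no finite zone carries. The SFT can thus fail to be
minimal even if the simulated system is minimal. B.~Durand and
A.~Romashchenko overcame this obstacle for subshifts~\cite{DR17,DR21}, and
S.~Gangloff and M.~Sablik for general effective systems~\cite{GS}.

\subsection{Statement of the result}

The purpose of this text is a simpler proof of the last result.

\begin{theorem}[\cite{GS}]\label{thm.main}
Let $\A$ be a finite set and let $(Z,f)$ be a minimal effective dynamical
system, with $Z\subset\A^{\N}$. Then some minimal $\Z^3$-SFT $X$ simulates
$(Z,f)$. More precisely, there is a computable surjection
$\varphi:X\to Z$ such that
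\[
\varphi\circ\sigma^{\e^3}=f\circ\varphi
\qquad\text{and}\qquad
\varphi\circ\sigma^{\e^1}=\varphi\circ\sigma^{\e^2}=\varphi .
\]
\end{theorem}

The map $f$ need not be injective. We use no earlier simulation theorem and
no aperiodic tile set.

\subsection{Mechanisms specific to this proof}

\begin{enumerate}
\item We build a hierarchy of tile sets in which each tile is represented,
one level below, by a flat block of size $N\times N\times1$. The third
coordinate is therefore the time of the simulated system at every level.
Minimality reduces to finding, in every configuration, given blocks of size
$2\times2\times h$ at a high level. Their height $h$ is unbounded.
\item To display such a block at a reserved place, the tiles around this
place must know which of the $h$ floors to show. They have this information
already. A tile of level $k$ at height $t$ carries the first $k$ letters of
$f^t(z)$. If $Z$ is infinite and $k$ is large, these words are distinct for
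$0\le t\le h$, and they can serve as a third coordinate.
\item The faces of a blank block at the reserved place thus have pairwise
distinct colors. We rename them as the colors of the block to be displayed,
and check that this creates no new tiling.
\end{enumerate}

\subsection{Comparison with earlier constructions}

Stacking planar hierarchies along the direction of time is the scheme
of~\cite{Hochman} and~\cite{GS}. The proof in~\cite{GS} builds on a rigid
Robinson subshift whose cells are divided into $64$ parts. It uses two
families of counters with Fermat periods, modularity marks, alternative
channels, and multi-head machines with error signals. Minimality then
requires completing patterns in each kind of zone. None of this is needed
here.

Our method is closest to that of Durand and Romashchenko, and we borrow two
ideas. The first is the fixed-point construction with variable zoom factor,
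whose levels carry longer and longer prefixes of a sequence. It comes
from~\cite{DRS} and goes back to P.~G\'acs~\cite{Gacs}. The second,
from~\cite{DR15}, is to copy each $2\times2$ pattern of the wires and of the
computing zone into a slot framed by twelve tiles. What we add is the flat
hierarchy, slots of unbounded height driven by the orbit, and their
realization as a quotient of the set of colors.

One could also approach Theorem~\ref{thm.main} by coding $(Z,f)$ in a
minimal effective $\Z^2$-subshift and applying~\cite[Theorem~7]{DR21}.
Besides the two ideas above, that route needs the coding itself, the
delegation of letters to macro-tiles through zones of responsibility, and
lemmas on products of minimal and periodic sequences (see~\cite{DR17}; one
of them is also used in~\cite{GS}). We avoid all three, and use the
minimality of $(Z,f)$ only through its definition. In exchange, we do not
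recover the better dimension obtained in~\cite{DR17} for subshifts. Finally,
the fixed-point construction was recently abstracted into a criterion for
soficity~\cite{CGPV}. We need control of the SFT itself, so we write out the
elementary instance that we use.

\section{Definitions}

\subsection{Subshifts and Wang cubes}

Let $\e^1,\e^2,\e^3$ be the canonical basis of $\Z^3$. The first two
directions are \define{horizontal}, and the \define{section} of height $t$
is $\Z^2\times\{t\}$. The shift is given by
$\sigma^{\mathbf r}(x)_{\mathbf n}=x_{\mathbf n+\mathbf r}$. A non-empty
subshift is \define{minimal} when all its configurations contain the same
finite patterns.

A \define{tile}, or Wang cube, is a unit cube with a color on each face:
west and east (direction $\e^1$), south and north (direction $\e^2$), bottom
and top (direction $\e^3$). The first four faces are \define{lateral}. Two
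adjacent tiles \define{match} when they give the same color to their common
face. A pattern of tiles is \define{valid} when all its adjacent tiles
match; it need not extend to $\Z^3$. The valid configurations on $\Z^3$ over
a finite tile set, called its \define{tilings}, form an SFT. We write
$\Bin=\{0,1\}^6$ for the set of cubes whose colors are bits.

\subsection{Effective systems and their simulation}

We write $z|_k$ for the prefix of length $k$ of a word or sequence $z$.

\begin{definition}
Let $Z\subset\A^{\N}$ be closed and non-empty, and let $f:Z\to Z$ be
continuous. The system $(Z,f)$ is \define{minimal} when every forward orbit
is dense in $Z$. It is \define{effective} when the complement of $Z$ in
$\A^{\N}$, and that of the graph of $f$ in $(\A\times\A)^{\N}$, are unions
of computably enumerable families of cylinders.
\end{definition}

\begin{definition}
A map $\varphi$ from an SFT $X$ to a space of sequences or configurations is
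\define{computable} when an algorithm, given a coordinate, computes a finite
window and then the symbol of $\varphi(x)$ at this coordinate from the
content of $x$ in the window. A $\Z^3$-SFT $X$ \define{simulates} $(Z,f)$
when there is a computable surjection $\varphi:X\to Z$ with
$\varphi\circ\sigma^{\e^3}=f\circ\varphi$.
\end{definition}

Fix a minimal effective system $(Z,f)$, and a Turing machine listing words
over $\A\times\A$ whose cylinders have as union the complement of the graph.
Let $G_k\subset\A^k\times\A^k$ be the set of pairs which, read as words over
$\A\times\A$, have no prefix listed during the first $k$ steps. Membership
in $G_k$ is decidable in time polynomial in $k$, and:
\begin{itemize}
\item[(G1)] if $(u,v)\in G_{k+1}$, then $(u|_k,v|_k)\in G_k$;
\item[(G2)] $z\in Z$ and $z'=f(z)$ if and only if $(z|_k,z'|_k)\in G_k$ for
all $k$.
\end{itemize}

\subsection{Machines}

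Fix the input alphabet $\Sigma=\Bin\sqcup\A\sqcup\{0,1,\#\}$. A
\define{machine} $M$ is a cellular automaton: it consists of a finite set
$S\supset\Sigma\sqcup\{\square,\mathtt{yes}\}$ and a map $\delta:S^3\to S$.
We number the elements of $S$, beginning with those of
$\Sigma\sqcup\{\square,\mathtt{yes}\}$ in a fixed order, and write
$\code{M}$ for the table of $\delta$ in binary. Its length is at least
$|S|$.

The \define{run of size $m$} on a word $\xi\in\Sigma^+$ of length at most
$m$ is the array $s(i,t)$, $1\le i\le m$, $0\le t\le m$, whose row $t=0$ is
$\xi$ followed by symbols $\square$, and such that
\begin{equation}\label{eq.run}
s(i,t+1)=\delta\bigl(s(i-1,t),s(i,t),s(i+1,t)\bigr)
\qquad(1\le i\le m,\ 0\le t<m),
\end{equation}
where $s(0,t)=s(m+1,t)=\square$. It is \define{accepting} when
$s(1,m)=\mathtt{yes}$. The following fact is standard.

\begin{lemma}\label{lem.machine}
If $\Lang\subset\Sigma^+$ is decidable in polynomial time, there are a
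machine $M$ and an increasing polynomial $q$ such that, whenever
$m\ge q(|\xi|)$, the run of size $m$ on $\xi$ is accepting if and only if
$\xi\in\Lang$.
\end{lemma}

\begin{proof}
Take a Turing machine with a single one-sided tape which decides $\Lang$ in
polynomial time and halts on its first cell. If the state is attached to the
scanned letter, each step is given by a rule of the form~\eqref{eq.run}. Let
the first application of $\delta$ replace each input letter by a working
copy, and create the head on the letter which has $\square$ on its left. Let
an accepting head turn into $\mathtt{yes}$, which never changes.
\end{proof}

\section{Outline of the construction}

\subsection{The finite case}\label{sec.finite}

Suppose that $Z$ is finite, so that $f$ is a cyclic permutation. Let $X$ be
the SFT on the alphabet $Z$ in which horizontal neighbors are equal and the
symbol above $z$ is $f(z)$. It is a single orbit, hence minimal. The map
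$\varphi(x)=x_{\mathbf 0}$ is as required, because each $z\in Z$ is
computable. Indeed, fix a prefix which isolates $z$ in $Z$. To find a longer
prefix $z|_n$, enumerate the complement of $Z$ until it covers all but one
of the cylinders of length $n$ extending the fixed prefix. This happens by
compactness.

From now on $Z$ is infinite. Since each orbit is dense, no orbit is finite,
so
\begin{equation}\label{eq.aperiodic}
\text{for every $z\in Z$, the points $z,f(z),f^2(z),\dots$ are pairwise
distinct.}
\end{equation}

\subsection{Plan and parameters}

To a machine $M$ and a \define{level} $k$ we associate a tile set $R_k$ made
of four layers (Section~\ref{sec.layers}), and a quotient $T_k$ of $R_k$
(Section~\ref{sec.rooms}). We then choose $M$ so that $T_k$ simulates
$T_{k+1}$ for all $k$ from some $k_0$ on (Section~\ref{sec.self}). The
subshift $X$ is the set of tilings by $T_{k_0}$.

The parameters of level $k$ are
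\[
m=2^{k^3},\qquad N=N_k=m^2,\qquad \ell=(k+1)^4 .
\]
They are the size of the computation, the zoom factor, and the number of
bits in a color of the next level. We only consider levels
$k\ge k(M):=\max(k_*,|\code{M}|)$, so that $|S|\le k$. The constant $k_*$ is
taken large enough for the inequality $m\ge\ell+3k+3$ and for the two bit
counts in Sections~\ref{sec.tiles} and~\ref{sec.samples}. It depends only on
$\A$, as do the constants implicit in $O(\cdot)$.

\section{Description of the layers}\label{sec.layers}

A \define{symbol} of level $k$ has one component in each of the following
four layers.

\subsection{Structure layer}

\heading{Symbols} the \define{addresses} $p\in\ii{0}{N-1}^2$.

\heading{Local rules} a step in direction $\e^1$ adds $(1,0)$ to the address
modulo $N$, a step in direction $\e^2$ adds $(0,1)$, and a step in direction
$\e^3$ leaves it unchanged.

\subsection{System words layer}

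\heading{Symbols} the pairs $(u,v)\in G_k$, called \define{system words}.

\heading{Local rules} horizontal neighbors carry the same pair. The word $v$
of a position is the word $u$ of the position above it.

\subsection{Information transport layer}

Put $p(i,t)=(m+i,m+i+t)$. The \define{ports} are the diagonal addresses
$p(1,0),\dots,p(\ell,0)$.

\heading{Symbols} the binary cubes $b\in\Bin$.

\heading{Local rules}
\begin{itemize}
\item \textbf{Transmission:} adjacent binary cubes match. Except on ports,
the west and east bits are equal, and so are the south and north bits.
\item \textbf{Localization:} the bottom and top bits are $0$ except on
ports. The west and east bits are $0$ on the rows of addresses containing no
port. The south and north bits are $0$ on the columns containing no port.
\end{itemize}

\subsection{Machine layer}

\heading{Symbols} the elements of $S$. We write $s(i,t)$ for the one at
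address $p(i,t)$.

\heading{Local rules}
\begin{itemize}
\item \textbf{Localization:} the symbol is $\square$ outside the
parallelogram $\{p(i,t):1\le i\le m,\ 0\le t\le m\}$.
\item \textbf{Input:} for $1\le i\le\ell$, the symbol $s(i,0)$ is the binary
cube at the same position. For $\ell<i\le m$, it is the $(i-\ell)$th letter
of $\#u\#v\#\code{M}\square\square\cdots$, where $(u,v)$ are the system
words at this position.
\item \textbf{Computation:} equation~\eqref{eq.run} holds, and
$s(1,m)=\mathtt{yes}$.
\end{itemize}

\begin{figure}[ht]
\[\begin{tikzpicture}[scale=0.4]
\fill[gray!20] (0,0) rectangle (12,3);
\fill[gray!20] (0,0) rectangle (3,12);
\fill[gray!70] (1,1) -- (2,2) -- (2,3) -- (1,2) -- cycle;
\foreach \a in {1.1,1.3,1.5}{
  \draw (0,\a) -- (12,\a);
  \draw (\a,0) -- (\a,12);
  \fill (\a,\a) circle (0.08);}
\draw[gray] (6,6) grid (12,12);
\draw (0,0) rectangle (12,12);
\node at (7.5,2.3) {cross};
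\node at (9,5.3) {rooms};
\draw[thick] (11,8) rectangle (12,9);
\draw[-latex] (12.2,8.5) -- (15.6,8.5);
\fill[gray!40] (17,7) rectangle (19,9);
\draw (16,6) grid (20,10);
\draw[thick] (16,6) rectangle (20,10);
\node at (18,5.2) {frame and center};
\end{tikzpicture}\]
\caption{\label{fig.layout}The addresses of one level, not to scale. The
wires are straight lines through the ports, and the dark parallelogram
contains the run of the machine. The rooms are defined in
Section~\ref{sec.samples}.}
\end{figure}

\subsection{From symbols to tiles}\label{sec.tiles}

Each rule inside a section fits in a $3\times3$ square. The set $R_k$ has
one tile for each $3\times3$ array of symbols which breaks none of these
rules. Its west color consists of the two left columns of the array, its
east color of the two right columns, its south color of the two lower rows
and its north color of the two upper rows. Let the central symbol have
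address $p$, system words $(u,v)$, bottom bit $b^-$ and top bit $b^+$. Then
the bottom color is $(p,u,b^-)$ and the top color is $(p,v,b^+)$, which
expresses the rules between sections.

We call $p$ and $(u,v)$ the address and the system words of the tile. Both
can be read on any one of its lateral faces. A color takes $O(k^3)$ bits, so
we may code colors by binary words of length exactly $k^4$, using fields of
fixed width and padding with zeros.

A tile is \define{blank} when its nine symbols have null binary cube and
machine symbol $\square$. A blank tile is determined by its address and
system words. The \define{cross} is the set of addresses $(i,j)$ with
$\min(i,j)<3m$ (Figure~\ref{fig.layout}), and a tile \define{of the cross}
is one whose address lies there. We record two facts.
\begin{itemize}
\item[(R1)] For each address outside the cross and each pair in $G_k$ there
is exactly one tile, and it is blank. A valid $2\times2\times h$ block with
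at least one address outside the cross is entirely blank.
\item[(R2)] A valid $2\times2\times1$ block is determined by its eight outer
lateral colors.
\end{itemize}
For (R1), every address on a wire or in the parallelogram has a coordinate
in $\ii{m+1}{2m}$, so all addresses within distance $2$ of it, in each
coordinate, lie in the cross. For (R2), two tiles matching in direction
$\e^1$ form a $4\times3$ array of symbols, which is the west color of the
first followed by the east color of the second.

\subsection{Global behavior}

A \define{macro-tile} is a valid $N\times N\times1$ block of $R_k$ whose
south west tile has address $(0,0)$. The structure layer cuts every tiling
by $R_k$, in a unique way, into a grid of macro-tiles which is the same in
all sections.

\begin{lemma}\label{lem.macro}
Macro-tiles are in bijection with the triples $(w,u,v)$, with
$w\in\Bin^{\ell}$ and $(u,v)\in G_k$, such that the run of size $m$ of $M$
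on $w\#u\#v\#\code{M}$ is accepting. The macro-tile of $(w,u,v)$ matches
that of $(w',u',v')$, placed after it in direction $\e^j$, if and only if
\begin{enumerate}
\item for each $i$, the cube $w_i$ matches $w'_i$ in this direction, and
\item $(u,v)=(u',v')$ when $j\le2$, and $v=u'$ when $j=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A macro-tile is the same thing as an array of symbols on $\ii{-1}{N}^2$
which obeys the rules and has address $(0,0)$ at the origin. Let $(u,v)$ be
its system words and $w_i$ the binary cube on its $i$th port. Each row and
each column contains at most one port, so every word $w$ extends in exactly
one way to the transport layer. The machine layer must then be the run on
$w\#u\#v\#\code{M}$, and the only remaining rule is that it accepts. Apart
from addresses and system words, a face of the macro-tile shows the
corresponding bits of $w_1,\dots,w_\ell$ and nothing else that varies.
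\end{proof}

\section{Displaying the patterns of the cross}\label{sec.rooms}

We now force the small blocks of the cross to appear in the blank part of
the macro-tiles.

\subsection{Samples and rooms}\label{sec.samples}

The floors $Q_0,\dots,Q_{h-1}$ of a valid $2\times2\times h$ block $Q$ of
$R_k$ have system words of the form $(u_0,u_1),\dots,(u_{h-1},u_h)$. We call
$(u_0,\dots,u_h)$ the \define{itinerary} of $Q$.

\begin{definition}
A \define{sample} is a valid $2\times2\times h$ block of tiles of the cross,
with $1\le h\le k$, whose itinerary consists of pairwise distinct words.
\end{definition}

The square of addresses $\ii{N/2}{N-1}^2$ is disjoint from the cross. Cut it
into $4\times4$ squares, called \define{rooms}. A room consists of a
$2\times2$ \define{center} and a \define{frame} of twelve addresses. There
are $(N/8)^2$ rooms. The \define{name} of a room is the binary word of
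length $4k^3-6$ formed by its column and row numbers.

The south west address of a sample takes $3k^3+3$ bits: one to say which
coordinate is less than $3m$, then $k^3+2$ for this coordinate and $2k^3$
for the other. The height, and the other three layers of the $16h$ symbols,
take $O(k^2)$ bits. For $k\ge k_*$ the total is at most $4k^3-6$, and we pad
this description with zeros to that length. When the name of a room
describes a sample, we assign the sample to the room. Thus \emph{each sample
has a room, and each room has at most one sample}.

\subsection{Identification of colors}

Consider a room with a sample $Q$. Let $Q^\circ$ be the blank block whose
addresses are the center of the room and whose itinerary is that of $Q$. It
is valid and has the same shape as $Q$. For every face of every tile of
$Q^\circ$, set
\[
\kappa(\text{color of this face in }Q^\circ)
=\text{color of the same face in }Q .
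\]
Do this for all the rooms which have a sample, and let $\kappa$ fix every
other color.

The map $\kappa$ is well defined. Indeed, the addresses in a color of
$Q^\circ$ determine the room and the horizontal location of the face. The
system words in it determine the height of the face, because the words of
the itinerary are distinct.

We apply $\kappa$ to tiles face by face, and put
\[
T_k=\kappa(R_k).
\]
The map $\kappa$ sends valid patterns to valid patterns, and
$\kappa(Q^\circ)=Q$. Call a tile of $R_k$ \define{hidden} when it belongs to
some block $Q^\circ$. The map $\kappa$ changes only colors of hidden tiles,
and changes them into colors of tiles of the cross. This gives the following
properties.
\begin{itemize}
\item[(K1)] The map $\kappa$ fixes the tiles of the cross, and preserves the
system words written in each color. In particular a tile of $T_k$ has system
words $(u,v)$, shown on its lateral faces, with $u$ on its bottom and $v$ on
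its top.
\item[(K2)] Every tile of $T_k$ is the image of a non-hidden tile, since a
hidden tile has the same image as a tile of a sample.
\item[(K3)] At most one lateral color of a non-hidden tile is changed by
$\kappa$. If one is, then the tile lies in the frame of a room, the face is
turned towards the center, and the system words are those of a floor of the
sample of this room.
\item[(K4)] If $\gamma$ is a lateral color shared by two frame tiles, or the
top or bottom color of a frame tile, then $\kappa^{-1}(\gamma)=\{\gamma\}$.
\end{itemize}

\subsection{Global behavior}

Let $Y_k$ and $X_k$ be the sets of tilings by $R_k$ and by $T_k$.

\begin{proposition}\label{prop.rigid}
The map $\kappa:Y_k\to X_k$ is a bijection. Its inverse is computable,
uniformly in $k$.
\end{proposition}

\begin{proof}
\emph{Injectivity.} Let $x=\kappa(y)$ with $y\in Y_k$. By (K4), the
positions of address $(N/2,N/2)$ in $y$ are recognized by their top color in
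$x$. Every horizontal $N\times N$ square contains one, so all the addresses
of $y$ can be computed from $x$. By (K1) and (R1), $y$ equals $x$ on the
cross, and elsewhere consists of the blank tiles with these addresses and
with the system words of $x$. This determines $y$ and computes it.

\emph{Surjectivity.} Let $x\in X_k$. Using (K2), choose a configuration
$\hat y$ of non-hidden tiles, not necessarily valid, with
$\kappa(\hat y)=x$. By (K1) its system words are constant on each section.
We first repair each section separately.

Suppose that two horizontal neighbors do not match in $\hat y$. They match
in $x$, so $\kappa$ changes one of the two colors in contact. By (K3), one
of the two tiles is a frame tile facing the center of a room with a sample
$Q$, and the section has the system words of a floor $Q_t$. By (K4), a frame
tile of $\hat y$ matches its two neighbors along the frame. Going around, we
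find the whole frame in $\hat y$, surrounding a $2\times2$ set $H$ of
positions, which we call a hole. The mismatch is between this frame and $H$.

In $x$, the eight outer lateral colors of $H$ are those of $Q_t$. Each
position of $H$ has two outer lateral faces, and by (K3) one of them has the
same color in $\hat y$ as in $x$. Its tile in $\hat y$ therefore has the
same address as the corresponding tile of $Q_t$. So it is a tile of the
cross, and is fixed by $\kappa$. Hence $x|_H$ is a valid block of $R_k$, and
(R2) gives
\[
x|_H=Q_t=\kappa(Q^\circ_t).
\]

A hole is a connected component, for horizontal adjacency, of the set of
positions at which $\hat y$ has a tile of the cross. So distinct holes are
disjoint, and no hole meets a frame. We can thus replace the content of all
the holes at once by the corresponding blocks $Q^\circ_t$, each of which
matches its frame. The resulting configuration $y$ satisfies $\kappa(y)=x$,
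and each of its sections is valid.

It remains to compare two consecutive sections of $y$. The lower one
contains a frame tile, which by (K4) matches the tile above it. So the two
sections have the same addresses, and the word $v$ of the lower one is the
word $u$ of the upper one. Two superposed tiles in the center of a room are
blank, and therefore match. At any other address $\kappa$ fixes the top and
bottom colors, so the tiles match because their images do. Hence
$y\in Y_k$.
\end{proof}

\section{Self-simulation}\label{sec.self}

So far $M$ was arbitrary; we write $T_k(M)$ to show the dependence. The
\define{code} of a tile $a\in T_{k+1}(M)$ is the word $w(a)\in\Bin^{\ell}$
whose $i$th cube carries, on each face, the $i$th bit of the color of $a$ on
that face. Two tiles match in a direction exactly when their codes match
letter by letter in this direction.

Let $\Lang$ be the set of all the words
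\[
w(a)\,\#\,u|_k\,\#\,v|_k\,\#\,\code{M},
\]
where $M$ is any machine, $k\ge k(M)$, and $a$ is a tile of $T_{k+1}(M)$
with system words $(u,v)$.

\begin{lemma}\label{lem.time}
The language $\Lang$ is decidable in polynomial time.
\end{lemma}

The verification is in Annex~\ref{sec.time}. The definition of $\Lang$
singles out no machine. We can therefore \emph{fix $M$ to be a machine given
by Lemma~\ref{lem.machine} for $\Lang$}, with polynomial $q$. We also fix
$k_0\ge k(M)$ such that $2^{k^3}\ge q\bigl((k+1)^4+3k+3\bigr)$ for all
$k\ge k_0$.

\begin{proposition}\label{prop.subst}
For each $k\ge k_0$ there is a map $\omega_k$ from $T_{k+1}$ to the
$N_k\times N_k\times1$ blocks of $T_k$ with the following properties.
\begin{enumerate}
\item Applied tile by tile, $\omega_k$ sends valid patterns to valid
patterns. The system words of $\omega_k(a)$ are prefixes of those of $a$.
\item Each $x\in X_k$ can be written in a unique way as
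$x=\sigma^{\mathbf r}(\omega_k(x'))$, with $x'\in X_{k+1}$ and
$\mathbf r\in\ii{0}{N_k-1}^2\times\{0\}$. The map $x\mapsto x'$ is
computable, uniformly in $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.macro}, (G1) and the choice of $M$ and $k_0$, the
macro-tiles of level $k$ are in bijection with $T_{k+1}$: a tile $a$ with
system words $(u,v)$ corresponds to the macro-tile $C(a)$ of the triple
$(w(a),u|_k,v|_k)$. Moreover $C(a)$ and $C(a')$ match if and only if $a$ and
$a'$ do. Indeed, the first condition of Lemma~\ref{lem.macro} says that $a$
and $a'$ match, and by (K1) it implies the second.

Each tiling in $Y_k$ is thus uniquely of the form
$\sigma^{\mathbf r}(C(x'))$ with $x'\in X_{k+1}$. Here $\mathbf r$ is given
by the address of the origin, and $x'$ is read on the ports. Put
$\omega_k=\kappa\circ C$ and apply Proposition~\ref{prop.rigid}.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

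Let $X=X_{k_0}$. For $k\ge k_0$, put
$\Omega_k=\omega_{k_0}\circ\dots\circ\omega_{k-1}$. This map sends each tile
of $T_k$ to a $D_k\times D_k\times1$ block, where
$D_k=N_{k_0}\cdots N_{k-1}$ tends to infinity. Iterating
Proposition~\ref{prop.subst}, we associate to each $x\in X$ tilings
$x^{(k)}\in X_k$ such that $x$ is a horizontal shift of $\Omega_k(x^{(k)})$.

\subsection{Simulation}

The subshift $X$ is \textbf{non-empty}. Take $z\in Z$. By (G2), the blank
tiles of level $k$ with address $(N_k/2,N_k/2)$ and system words
$(f^t(z)|_k,f^{t+1}(z)|_k)$, $0\le t<k$, form a valid column. Its image by
$\Omega_k\circ\kappa$ is a valid $D_k\times D_k\times k$ block of $T_{k_0}$.
As $k$ is arbitrary, compactness gives a tiling.

Let $x\in X$ and $t\in\Z$. The words $u$ of the section of height $t$ in the
tilings $x^{(k)}$ extend one another as $k$ grows, so they are the prefixes
of a sequence $z_t\in\A^{\N}$. The system words of this section of $x^{(k)}$
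are then $(z_t|_k,z_{t+1}|_k)$. They belong to $G_k$ for all $k\ge k_0$, so
(G1) and (G2) give
\[
z_t\in Z\qquad\text{and}\qquad z_{t+1}=f(z_t).
\]

Set $\varphi(x)=z_0$. This map is \textbf{computable} by
Proposition~\ref{prop.subst}, since $z_0|_k$ is read at the origin of
$x^{(k)}$. By the uniqueness in the same proposition, shifting $x$ by $\e^3$
shifts each $x^{(k)}$ by $\e^3$, and shifting $x$ horizontally shifts each
$x^{(k)}$ horizontally. This gives the identities of
Theorem~\ref{thm.main}. Finally $\varphi$ is \textbf{onto}: it is
continuous, so its image is compact, and this image contains a forward
orbit, which is dense.

\subsection{Minimality}

Let $P$ be a pattern of some $x\in X$, and let $\tilde x\in X$. We show that
$P$ appears in $\tilde x$. After shifting $x$, we may assume that $P$ lies
in $\ii{0}{h-1}^3$ for some $h\ge1$. Put $z=\varphi(x)$.
By~\eqref{eq.aperiodic} we can choose $k\ge\max(k_0,h)$ such that $D_k\ge h$
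and the words
\[
u_t=f^t(z)|_k\qquad(0\le t\le h)
\]
are pairwise distinct.

\subsubsection{Reduction to a blank block}

Write $x^{(k)}=\kappa(y)$ with $y\in Y_k$. Since $D_k\ge h$, the pattern $P$
is contained in $\Omega_k(\kappa(Q))$ for some $2\times2\times h$ block $Q$
of $y$ lying in the sections $0,\dots,h-1$. The itinerary of $Q$ is
$(u_0,\dots,u_h)$.

If $Q$ has an address outside the cross, put $B=Q$. Otherwise $Q$ is a
sample, and we put $B=Q^\circ$, so that $\kappa(B)=Q=\kappa(Q)$. In both
cases $P$ is contained in $\Omega_k(\kappa(B))$, and $B$ has an address
outside the cross. By (R1), $B$ is the only valid block with its addresses
and with the itinerary $(u_0,\dots,u_h)$.

\subsubsection{Recovering the system words}

The set $\{z'\in Z: f^t(z')|_k=u_t\text{ for }0\le t\le h\}$ is open in $Z$
and contains $z$. Since $(Z,f)$ is minimal, it contains
$f^n(\varphi(\tilde x))$ for some $n\ge0$. Write
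$\tilde x^{(k)}=\kappa(\tilde y)$ with $\tilde y\in Y_k$. All the
$2\times2\times h$ blocks of $\tilde y$ lying in the sections
$n,\dots,n+h-1$ have the itinerary $(u_0,\dots,u_h)$. Some of them have the
addresses of $B$, and are therefore equal to $B$. Hence
$\Omega_k(\kappa(B))$ appears in $\tilde x$, and so does $P$.

Thus $X$ is minimal. Together with Section~\ref{sec.finite}, this proves
Theorem~\ref{thm.main}.\qed

\appendix

\section{Recognizing the tiles in polynomial time}\label{sec.time}

\begin{proof}[Proof of Lemma~\ref{lem.time}]
We first check that the input has the form $w\#u\#v\#\code{M}$, with
$|u|=|v|=k\ge k(M)$ and $|w|=(k+1)^4$. We decode $w$ into a cube $a$, and
check that $u$ and $v$ are prefixes of its system words. It remains to
decide whether $a\in T_{k+1}(M)$ in time polynomial in $k$. All the objects
below are of level $k+1$.

\emph{Membership in $R_{k+1}$.} Rebuild the $3\times3$ array from the west
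and east colors, and check that the six colors are those of this array.
Checking the rules takes a bounded number of additions and comparisons of
integers of $O(k^3)$ bits, of look-ups in the system words and in the table
$\code{M}$, and of membership tests in $G_{k+1}$. The machine $M$ is never
run.

\emph{Computing $\kappa$ on a color.} The addresses in the color tell
whether its face belongs to the center of a room, and give the name of that
room. Decode the name into a block $Q$, which has $O(k)$ tiles, and use the
previous test to check whether $Q$ is a sample. If it is, compare the color
with the $O(k)$ colors of $Q^\circ$.

\emph{Membership in $T_{k+1}$.} By (K1), (K2) and (R1), a tile $a$ of
$T_{k+1}$ is either a tile of the cross, which the first test recognizes, or
the image of a non-hidden blank tile $b$. In the second case, by (K3), $a$
and $b$ have the same color on some lateral face, and this color determines
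$b$. So there are at most four candidates for $b$, and for each we test
whether $b\in R_{k+1}$ and $\kappa(b)=a$.
\end{proof}

\end{document}
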